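\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\se}{\searrow}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\vlim}{\stackrel{v}{\longrightarrow}}
\newcommand{\MCP}{\mathrm{MCP}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Local contents under a Dini condition]{Local Minkowski contents and S-contents under a sharp Dini condition}
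\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 28A80, 49Q15, 53C23}
\keywords{parallel set, Minkowski content, S-content, Kneser property, perimeter, Dini condition, measure contraction property}

\begin{abstract}
By a theorem of Winter, a closed null set in $\R^n$ has a local Minkowski content exactly when it has a local S-content, and then the two measures agree. We determine how much regularity of the ambient metric this requires. For $n\ge2$, the equivalence holds for all Riemannian metrics with modulus of continuity $\omega$ if and only if $\int_0^1\omega(t)\,dt/t<\infty$. For every other modulus it can fail for a single point. The positive half is proved for a class of metric measure spaces which contains all Dini continuous Finsler manifolds, with arbitrary convex unit balls, and all $\MCP(K,N)$ spaces. For the averaged contents we remove a finiteness hypothesis that was imposed in $\R^n$.

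The main tool is an asymptotic form of Kneser's inequality, valid for arbitrarily thin shells.
\end{abstract}
\maketitle

\section{Introduction}

For a nonempty closed set $A\subset\R^n$ and $r>0$, let $A_r:=\{x: d(A,x)<r\}$ be the \emph{open parallel set} of $A$. Fix a dimension $s\in[0,n)$, put $q:=n-s$ and $\kappa_q:=\pi^{q/2}/\Gamma(1+q/2)$, and consider the rescaled volume and surface measures
\begin{equation}\label{eq:intro}
\mu_r:=\frac{\lambda_n(A_r\cap\cdot)}{\kappa_q r^q},\qquad
\sigma_r:=\frac{\Ha^{n-1}(\bd A_r\cap\cdot)}{q\kappa_q r^{q-1}}.
\end{equation}
Their vague limits as $r\se0$, if they exist, are the \emph{local Minkowski content} and the \emph{local S-content} of $A$. They were computed for self-similar sets in \cite{W08,RW10}. For compact null sets, the total masses of the two families have a positive and finite limit simultaneously \cite{HR12,RW13}. Winter proved the corresponding statement for the measures.

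\begin{Theorem}[{\cite[Theorems 4.1 and 4.8]{W19}}]\label{thm:winter}
Let $A\subset\R^n$ be closed with $\lambda_n(A)=0$, and let $\mu$ be a Radon measure. Then $\mu_r\vlim\mu$ if and only if $\sigma_r\vlim\mu$, as $r\se0$.
\end{Theorem}

The condition $\lambda_n(A)=0$ is tacit in the cited statements. It follows from the convergence of $\mu_r$, and a closed ball shows that the converse needs it.

Passing from $\sigma_r$ to $\mu_r$ is an integration. The other direction is Tauberian: one has to know that the surface area cannot grow abruptly, even near a single radius. In $\R^n$ this is guaranteed by Kneser's inequality \cite{Kn51}
\[
V(\lambda b)-V(\lambda a)\le\lambda^n\bigl(V(b)-V(a)\bigr),\qquad 0<a\le b,\ \lambda\ge1,
\]
for $V(r)=\lambda_n(A_r)$, together with the formulas for the one-sided derivatives of $V$ in \cite{St76,HLW04}. Rataj and Winter \cite{RW25} have since studied the continuity of the surface measures at positive radii. The derivatives of the anisotropic parallel volume were determined by Chambolle, Lussardi and Villa \cite{CLV21} and by Hug and Santilli \cite{HS22}. Fry\v s \cite{Fr25} deduced Kneser's inequality and relations between the global contents for an arbitrary convex body in place of the unit ball. In all these papers the metric is translation invariant. For curved spaces, the closest tool is the Laplacian comparison for general distance functions, proved by Cavalletti and Mondino \cite{CM20} in essentially non-branching spaces with the measure contraction property. The regularity of fronts moving with a H\"older continuous speed is studied in \cite{CLM11}.

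Minkowski contents depend only on the infinitesimal behaviour of the metric at $A$. One might therefore expect Theorem~\ref{thm:winter} to hold for every continuous Riemannian metric, although its proof suggests that a curvature bound is needed. The truth lies in between. \emph{In dimension $n\ge2$, Theorem~\ref{thm:winter} holds for all Riemannian metrics with modulus of continuity $\omega$ if and only if}
\begin{equation}\label{eq:dini}
\int_0^1\frac{\omega(t)}t\,dt<\infty,
\end{equation}
see Corollary~\ref{cor:sharp}.

Sufficiency is proved in a much wider setting, introduced in Section~\ref{sec:models}. We only ask that balls of radius $\rho$ have a measure contraction property after distance and measure are changed by a factor of at most $e^{\omega(\rho)}$. The distance may be asymmetric and geodesics may branch. In Section~\ref{sec:shells} we prove a substitute for Kneser's inequality in such spaces. It implies that the local parallel volume has one-sided derivatives at every radius, and that the right derivative is the perimeter (Theorem~\ref{thm:surface}). Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, and the counterexample for moduli violating \eqref{eq:dini}, Theorem~\ref{thm:counter}. In Section~\ref{sec:average} we show what survives for merely continuous metrics, and we remove the assumption of locally finite upper Minkowski content from the averaged equivalence \cite[Theorem~5.3]{W19}. Some special cases are collected in Section~\ref{sec:appl}.

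\section{Local models and a weighted Kneser inequality}\label{sec:models}

By a \emph{distance} on a set $X$ we mean a function $d:X\times X\to[0,\infty)$ which vanishes exactly on the diagonal, obeys the triangle inequality, and satisfies $d(y,x)\le\Theta d(x,y)$ for some constant $\Theta\ge1$. The topology, the open balls $B(z,\rho)$ and Lipschitz constants refer to the metric $\bar d(x,y):=\max\{d(x,y),d(y,x)\}$. Throughout, $X$ is separable and locally compact, $d(x,y)$ is the infimum of the lengths of curves from $x$ to $y$, and $m$ is a Radon measure with full support.

For a nonempty closed set $A\subset X$ we write
\[
u(x):=d(A,x)=\inf_{y\in A}d(y,x),\qquad A_r:=\{u<r\},\qquad V_\varphi(r):=\int_{A_r}\varphi\,dm .
\]
Since $d$ is a length distance, we have $\bd A_r=\{u=r\}$ and
\begin{equation}\label{eq:semigroup}
d(\{u\le t\},x)=(u(x)-t)_+,\qquad t\ge0 .
\end{equation}
The \emph{ascending slope} of a locally Lipschitz function $G$ is the Borel function
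\[
DG(x):=\limsup_{y\to x}\frac{(G(y)-G(x))_+}{d(x,y)} .
\]
It is subadditive, $D(GH)\le G\,DH+H\,DG$ for $G,H\ge0$, and $Du\le1$. Following \cite{Mi03,ADG17}, we define the \emph{perimeter} of a Borel set $E$, with a continuous weight $\varphi\ge0$, by
\[
P(E,\varphi):=\inf\ \liminf_{j\to\infty}\int\varphi\,DG_j\,dm .
\]
The infimum is over all sequences of locally Lipschitz functions $G_j:X\to[0,1]$ tending to $\ind{X\setminus E}$ in $L^1_{\rm loc}(m)$. A cut-off shows that $P(E,\varphi)$ depends only on the part of $E$ near $\spt\varphi$.

A curve $\gamma:[0,1]\to X$ is a \emph{geodesic} if $d(\gamma_a,\gamma_b)=(b-a)d(\gamma_0,\gamma_1)$ for $a\le b$. Let $e_\lambda(\gamma):=\gamma_\lambda$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It is a \emph{Dini modulus} if \eqref{eq:dini} holds, and then we put $\Omega(L):=\int_0^L\omega(t)\,dt/t$.

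\begin{Definition}\label{def:model}
Let $\eps\ge0$ and $N\ge1$. An \emph{$(\eps,N)$-model} of a ball $B\subset X$ consists of an open set $U\supset B$ together with a distance $d'$ and a measure $m'$ on $U$ such that:
\begin{enumerate}
\item[(i)] $e^{-\eps}d\le d'\le e^\eps d$ and $e^{-\eps}m\le m'\le e^\eps m$ on $U$;
\item[(ii)] for each $y\in B$ there is a Borel measure $\pi_y$ on the $d'$-geodesics in $U$ starting at $y$ with
\[
(e_1)_\#\pi_y=m'|_B,\qquad (e_\lambda)_\#\pi_y\le\lambda^{-N}m'\quad(0<\lambda\le1).
\]
\end{enumerate}
We say that $X$ \emph{has local models} if for each compact $Z\subset X$ there are $N$, $\rho_0>0$ and a modulus $\omega$ such that $B(z,\rho)$ has an $(\omega(\rho),N)$-model whenever $z\in Z$ and $\rho\le\rho_0$. If $\omega$ can always be chosen to be a Dini modulus, we call $X$ a \emph{Dini space}.
\end{Definition}

Taking $y=z$ and $\lambda=1/(4\Theta)$ in (ii), we obtain the doubling property
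\begin{equation}\label{eq:doubling}
m(B(z,\rho))\le C\,m(B(z,\rho/2))\qquad\text{for $z\in Z$ and small $\rho$.}
\end{equation}

\begin{Example}\label{ex:mcp}
Every $\MCP(K,N_0)$ space in the sense of Ohta \cite{Oh07} is a Dini space. Indeed, we may assume $K<0$ and $N_0>1$. The definition of $\MCP(K,N_0)$ is then condition (ii) for $(X,d,m)$ itself, with $\lambda^N$ replaced by the weight $\lambda(\sinh(\lambda t)/\sinh t)^{N_0-1}$, where $t$ is a fixed multiple of the length of the geodesic. Since $\sinh(\lambda t)\ge\lambda^{t\coth t}\sinh t$, all balls of radius at most $1$ have a $(0,N)$-model with a common $N$.
\end{Example}

\begin{Example}\label{ex:finsler}
Let $X$ be a connected smooth $n$-manifold. Let $d$ be induced by a continuous function $\Phi$ on $TX$ which is positive off the zero section, and convex and positively $1$-homogeneous on each fibre. We assume $\Phi(x,-\xi)\le\Theta\Phi(x,\xi)$, which always holds locally. Let $m$ have a positive continuous density $w$. Suppose that, locally in coordinates, $w$ and the functions $\Phi(\cdot,\xi)$ with $|\xi|=1$ have modulus of continuity $C\omega$. On a coordinate ball $U$ of radius $C\rho$ about $z$, put
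\[
d'(x,y):=\Phi(z,y-x),\qquad m':=w(z)\lambda_n .
\]
Using straight segments, we see that this is a $(C'\omega(\rho),n)$-model of $B(z,\rho)$. Thus $X$ has local models, and it is a Dini space if \eqref{eq:dini} holds.

If $E$ has locally finite perimeter in the usual sense, Reshetnyak's theorems \cite[Theorems 2.38 and 2.39]{AFP} give, in coordinates,
\begin{equation}\label{eq:finslerper}
P(E,\varphi)=\int_{\bd^*E}\varphi(x)\,\Phi^*(x,\nu_E(x))\,w(x)\,\Ha^{n-1}(dx).
\end{equation}
Here $\bd^*E$ is the reduced boundary, $\nu_E$ is the outer normal, and $\Phi^*(x,\cdot)$ is the support function of $\{\Phi(x,\cdot)\le1\}$. On a Riemannian manifold, $m$ will always be the Riemannian volume. Then \eqref{eq:finslerper} is the integral of $\varphi$ over $\bd^*E$ with respect to the Riemannian Hausdorff measure.
\end{Example}

The following inequality is all we need from a model besides \eqref{eq:doubling}. Its proof adapts Kneser's idea of contracting towards a nearest point.

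\begin{Lemma}\label{lem:kneser}
Let $(U,d',m')$ be an $(\eps,N)$-model of $B$, let $H\subset B$ be finite and nonempty, and put $v:=d'(H,\cdot)$. Then, for $0<a<b$ and every locally Lipschitz $g\ge0$ on $U$,
\[
\int_{B\cap\{a\le v<b\}}g\,dm'\le\log\frac ba\int_{\{v<b\}}\bigl(v\,D'g+Ng\bigr)\,dm',
\]
where $D'$ is the slope with respect to $d'$.
\end{Lemma}

\begin{proof}
Write $H=\{y_1,\dots,y_k\}$. Let $U_j$ be the set of $x\in U$ for which $j$ is the least index with $d'(y_j,x)=v(x)$. If $\gamma$ is a $d'$-geodesic from $y_j$ to $x\in U_j$, then
\[
d'(y_i,\gamma_\lambda)\ge d'(y_i,x)-(1-\lambda)v(x)\ge\lambda v(x)=d'(y_j,\gamma_\lambda),
\]
with strict inequality for $i<j$. Hence $\gamma_\lambda\in U_j$ and $v(\gamma_\lambda)=\lambda v(x)$.

Restrict $\pi_{y_j}$ to the geodesics ending in $U_j\cap\{a\le v<b\}$, and let $\pi$ be the sum of these restrictions. Because the $U_j$ are disjoint,
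\[
(e_1)_\#\pi=m'|_{B\cap\{a\le v<b\}},\qquad
(e_\lambda)_\#\pi\le\lambda^{-N}m'|_{\{\lambda a\le v<\lambda b\}} .
\]
For $\pi$-almost every $\gamma$,
\[
g(\gamma_1)=\int_0^1\frac{d}{d\lambda}\bigl(\lambda^Ng(\gamma_\lambda)\bigr)d\lambda
\le\int_0^1\lambda^{N-1}(v\,D'g+Ng)(\gamma_\lambda)\,d\lambda .
\]
Integrate with respect to $\pi$ and use $\int_0^1\ind{\{\lambda a\le v<\lambda b\}}\,d\lambda/\lambda\le\ind{\{v<b\}}\log(b/a)$.
\end{proof}

\section{Thin shells and surface measures}\label{sec:shells}

In a Dini space it is not clear a priori that every parallel set has locally finite surface area. The next theorem shows this, and extends the Euclidean and anisotropic differentiation results of \cite{St76,HLW04,CLV21}. We write $\nu(\varphi):=\int\varphi\,d\nu$.

\begin{Theorem}\label{thm:surface}
Let $A$ be a nonempty closed subset of a Dini space. For every $r>0$ the vague limits
\[
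S_r^+:=\lim_{h\se0}\frac1h\,m|_{A_{r+h}\setminus A_r},\qquad
S_r^-:=\lim_{h\se0}\frac1h\,m|_{A_r\setminus A_{r-h}}
\]
exist as Radon measures, and $P(A_r,\varphi)=S_r^+(\varphi)\le S_r^-(\varphi)$ for all $0\le\varphi\in C_c(X)$. Moreover, $S_r^+=S_r^-$ for almost every $r$, and
\begin{equation}\label{eq:coarea}
\int_{A_r\setminus A}\varphi\,dm=\int_0^rS_t^+(\varphi)\,dt .
\end{equation}
\end{Theorem}

Both this theorem and the main result follow from the estimates below, which take the place of Kneser's inequality. For given $A$ and $r$, let
\[
M(t):=\frac{m(A_r\setminus A_{r-t})}{t},\qquad 0<t<r .
\]

\begin{Proposition}\label{prop:shell}
Let $X$ have local models and let $Z_0\subset X$ be compact. Let $\omega$ be the modulus belonging to a compact neighbourhood $Z$ of $Z_0$. There are $C,r_0>0$ such that the following holds whenever $A\subset Z_0$ is nonempty and compact, $0<2L\le r\le r_0$, $0<h\le L/8$, and $\varphi:X\to[0,1]$ is $1/L$-Lipschitz.
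\begin{enumerate}
\item[(i)] With $\Delta:=h/L+L\omega(L)/h$,
\[
\frac{V_\varphi(r+h)-V_\varphi(r)}h\le P(A_r,\varphi)+C\Delta M(L).
\]
\item[(ii)] If $\omega$ is a Dini modulus, then $M(t)\le CM(L)$ for all $t\in(0,L]$, and
\[
\limsup_{t\se0}\frac{V_\varphi(r)-V_\varphi(r-t)}t
\le\frac{V_\varphi(r)-V_\varphi(r-h)}h+C\bigl(\Delta+\Omega(L)\bigr)M(L).
\]
\end{enumerate}
\end{Proposition}

The best choice of $h$ makes $\Delta$ of order $\sqrt{\omega(L)}$. These errors need not be summable over the scales, so we cannot prove (ii) by comparing successive shells. Instead we construct at each scale a cut-off function adapted to the models, and compare successive cut-off functions at a cost of order $\omega(L)$. This step imitates the familiar fact that a set with mean curvature bounded above minimizes perimeter among its subsets, up to a volume term.

Until the proposition is proved, $C$ denotes constants depending only on $N$ and $\Theta$. We take $r_0$ so small that $\omega(6\Theta r_0)\le10^{-4}$, and that all balls used below lie in $Z$, have models and satisfy \eqref{eq:doubling}. The set $A$ and the radius $r\le r_0$ are fixed.

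\begin{Lemma}\label{lem:onescale}
Let $0<L\le r/2$ and put
\[
\eps:=\omega(6\Theta L),\qquad \eta:=6\eps L,\qquad M:=M(L).
\]
Let $\varphi,G:X\to[0,1]$, where $\varphi$ is $1/L$-Lipschitz and $G$ is locally Lipschitz.
\begin{enumerate}
\item[(a)] If $r-L/4\le a<b\le r+L/4$, then $m(A_b\setminus A_a)\le C(b-a+\eta)M$.
\item[(b)] If $r-L/8\le a<b\le r+L/8$ and $h=b-a$, then
\[
\frac1h\int_{A_b\setminus A_a}\varphi G\,dm\le\int\varphi\,DG\,dm+\frac CL\int_{A_a}G\,dm+C\Bigl(\frac hL+\frac{\eps L}h\Bigr)M .
\]
\item[(c)] There is a locally Lipschitz $F:X\to[0,1]$, independent of $\varphi$ and $G$, with
\[
F=1\text{ on }\{u\ge r-\eta\},\qquad\int_{A_r}F\,dm\le C\eta M,\qquad\int DF\,dm\le CM,
\]
and such that, whenever $G=1$ on $\{u\ge r-4\eta\}$,
\[
\int\varphi\,DF\,dm\le\int\varphi\,DG\,dm+\frac CL\int_{A_r}G\,dm+C\eps M .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{A covering.} Let $\{z_i\}$ be a maximal $L$-separated subset of the compact set $T:=\{|u-r|\le L/4\}$. By \eqref{eq:doubling}, the balls $B(z_i,9\Theta L)$ have overlap at most $C$. Put
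\[
\psi_i:=\min\{1,(3-2\bar d(z_i,\cdot)/L)_+\},\qquad
\chi_i:=\psi_i\big/\max\Bigl\{1,\sum\nolimits_j\psi_j\Bigr\}.
\]
Then $\chi_i$ is $C/L$-Lipschitz and supported in $B(z_i,2L)$, and $\sum_i\chi_i\le1$ with equality on $T$.

By \eqref{eq:semigroup} there is a point $y_i$ with $u(y_i)=r-L/2$ and $d(y_i,z_i)<L$. The balls $B(y_i,L/2)$ lie in $A_r\setminus A_{r-L}$ and have bounded overlap. So \eqref{eq:doubling} yields
\begin{equation}\label{eq:sumballs}
\sum_i m(B(z_i,9\Theta L))\le C\sum_i m(B(y_i,L/2))\le CLM .
\end{equation}

\emph{Model distance functions.} Choose an $(\eps,N)$-model $(U_i,d_i,m_i)$ of $B_i:=B(z_i,6\Theta L)$ and a finite $\eps L$-dense subset $H_i$ of $B_i\cap\{u\le r-L\}$. On $U_i$ put
\[
v_i:=d_i(H_i,\cdot),\qquad u_i:=r-L+v_i .
\]
Let $x\in B(z_i,2L)$. By \eqref{eq:semigroup}, its distance from $\{u\le r-L\}$ is $\delta:=(u(x)-r+L)_+<4L$, and all almost nearest points belong to $B_i$. Hence $e^{-\eps}\delta\le v_i(x)\le e^\eps(\delta+\eps L)$, which implies
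\begin{equation}\label{eq:close}
|u_i-\max\{u,r-L\}|<\eta\qquad\text{on }B(z_i,2L).
\end{equation}
Note also that $\{v_i<2L\}\subset B(z_i,9\Theta L)$.

For $r-L/2\le a<b\le r+L/2$ define
\[
I(a,b;g):=\sum_i\int_{\{a\le u_i<b\}}\chi_i\,g\,dm .
\]
We apply Lemma~\ref{lem:kneser} with the levels $a':=a-r+L$ and $b':=b-r+L$. They lie in $[L/2,3L/2]$, and $\log(b'/a')\le(b-a)/a'$. The choice $g=1$ and \eqref{eq:sumballs} give
\begin{equation}\label{eq:I1}
I(a,b;1)\le C(b-a)M .
\end{equation}
Next take $g=\chi_i\varphi G$, for which $Dg\le\chi_i\varphi\,DG+CL^{-1}G\ind{B(z_i,2L)}$. Summing over $i$ and using \eqref{eq:close}, we get
\[
\frac{I(a,b;\varphi G)}{b-a}\le e^{3\eps}\frac{b'}{a'}\Bigl(\int\varphi\,DG\,dm+\frac CL\int_{A_{b+\eta}}G\,dm\Bigr).
\]
The factor in front lies between $1$ and $1+C\eps+C(b-a)/L$, and the left hand side is at most $CM$ by \eqref{eq:I1}. Dividing by this factor, we therefore obtain
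\begin{equation}\label{eq:IG}
\frac{I(a,b;\varphi G)}{b-a}\le\int\varphi\,DG\,dm+\frac CL\int_{A_{b+\eta}}G\,dm+C\Bigl(\eps+\frac{b-a}L\Bigr)M .
\end{equation}

\emph{Proof of (a) and (b).} For $a,b$ as in (a) and $g\ge0$, \eqref{eq:close} shows that
\[
\int_{A_b\setminus A_a}g\,dm\le I(a-\eta,b+\eta;g).
\]
Thus (a) follows from \eqref{eq:I1}. In the situation of (b), the same two inequalities give
\[
\frac1h\int_{A_b\setminus A_a}\varphi G\,dm\le\frac{I(a-\eta,b+\eta;\varphi G)}{h+2\eta}+C\frac\eta hM .
\]
Now apply \eqref{eq:IG}, and note that $\int_{A_{b+2\eta}}G\,dm\le\int_{A_a}G\,dm+C(h+\eta)M$ by (a).

\emph{Proof of (c).} Let $\theta(t):=\min\{1,(t-r+3\eta)_+/\eta\}$, and put $F:=\sum_i\chi_i\,\theta(u_i)$ on $T$. By \eqref{eq:close}, $F=0$ where $u\le r-4\eta$ and $F=1$ where $u\ge r-\eta$. We extend $F$ to $X$ by these two values. Then (a) gives the bound for $\int_{A_r}F\,dm$.

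The slope of $F$ vanishes outside $A_{r-\eta}\setminus A_{r-4\eta}$, a set of measure at most $C\eta M$. On this set
\[
DF\le\frac{e^\eps}\eta\sum_i\chi_i\ind{\{r-3\eta\le u_i<r-2\eta\}}+\frac CL .
\]
Together with \eqref{eq:I1} this shows
\[
\int\varphi\,DF\,dm\le\frac1\eta I(r-3\eta,r-2\eta;\varphi)+C\eps M\le CM,
\]
in particular for $\varphi=1$. Suppose that $G=1$ on $\{u\ge r-4\eta\}$. By \eqref{eq:close}, $G=1$ wherever $\chi_i>0$ and $u_i\ge r-3\eta$. So we may replace $\varphi$ by $\varphi G$ in $I$, and \eqref{eq:IG} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
By concavity, $\omega(6\Theta L)\le6\Theta\,\omega(L)$. For (i), apply Lemma~\ref{lem:onescale}(b) with $a=r$ and $b=r+h$ to a sequence $G_j\to\ind{X\setminus A_r}$.

For (ii), let $L_k:=4^{-k}L$. Denote by $\eps_k,\eta_k,F_k$ the objects of Lemma~\ref{lem:onescale} at scale $L_k$, and put $Q_k:=\int\varphi\,DF_k\,dm$. Monotonicity and concavity of $\omega$ give
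\[
\eta_k/16\le\eta_{k+1}\le\eta_k/4 .
\]
In particular, $G=F_k$ is admissible in part (c) at scale $L_{k+1}$. Since $M(L_{k+1})\le4M(L_k)$, we conclude that
\begin{equation}\label{eq:step}
Q_{k+1}\le Q_k+C\eps_kM(L_k).
\end{equation}

Let $0<t\le\eta_0$, choose $k$ with $\eta_{k+1}<t\le\eta_k$, and put $L':=\sqrt{\eps_k}\,L_k$. Then
\[
t/L'\le6\sqrt{\eps_k}\le1/8,\qquad \omega(6\Theta L')L'/t\le3\sqrt{\eps_k}.
\]
Moreover $\eta_k\le L'\le L_k/4$, so that $M(L')\le CM(L_k)$ by part (a). Apply part (b) at scale $L'$ with $a=r-t$, $b=r$ and $G=F_k$. Since $F_k=1$ on $A_r\setminus A_{r-t}$, this yields
\[
\frac{V_\varphi(r)-V_\varphi(r-t)}t\le Q_k+C\sqrt{\eps_k}\,M(L_k).
\]
We have $\sum_k\eps_k\le C\Omega(L)$. With $\beta:=\sqrt{\omega(L)}+\Omega(L)$, it follows from \eqref{eq:step} that
\begin{equation}\label{eq:thin}
\frac{V_\varphi(r)-V_\varphi(r-t)}t\le Q_0+C\beta\sup_{[t,L]}M,\qquad 0<t\le\eta_0 .
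\end{equation}

First take $\varphi=1$. As $Q_0\le CM(L)$, we get $M(t)\le CM(L)+C\beta\sup_{[t,L]}M$. This holds for $\eta_0\le t\le L$ as well, by (a) if $t\le L/4$ and trivially otherwise. Decrease $r_0$ so that $C\beta\le1/2$. The supremum of $M$ over any interval $[t_0,L]$ with $t_0>0$ is finite, so it can be absorbed on the left. Hence $M\le CM(L)$ on $(0,L]$.

Since $\sqrt{\omega(L)}\le\Delta$, the second assertion of (ii) follows from \eqref{eq:thin} once we know that
\begin{equation}\label{eq:Q0}
Q_0\le\frac{V_\varphi(r)-V_\varphi(r-h)}h+C\Delta M(L).
\end{equation}
If $h<8\eta_0$, then $\Delta\ge1/C$ and this is clear. Otherwise apply (c) to
\[
G:=\min\{1,(u-r+h)_+/(h-4\eta_0)\}.
\]
Here $\int\varphi\,DG\,dm\le(V_\varphi(r)-V_\varphi(r-h))/(h-4\eta_0)$. By (a), both $V_\varphi(r)-V_\varphi(r-h)$ and $\int_{A_r}G\,dm$ are at most $ChM(L)$. This gives \eqref{eq:Q0}.
\end{proof}

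\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Fix $r>0$, a compactly supported Lipschitz function $\varphi:X\to[0,1]$, and a compact neighbourhood $Z_0$ of $\spt\varphi$. For small $r_1>0$ put $A':=Z_0\cap\{u\le r-r_1\}$. By \eqref{eq:semigroup}, the sets $A'_t$ and $A_{r-r_1+t}$ agree near $\spt\varphi$ for $0<t\le2r_1$. The case $A'=\emptyset$ is trivial. To study $V_\varphi$ near $r$, we may thus assume that $A\subset Z_0$ and $r<r_0$.

The bound $M(t)\le CM(r/2)$, used at all radii up to $r_0$, shows that $V_1$ and $V_\varphi$ are locally Lipschitz on $(0,r_0]$. In particular $m(\{u=r\})=0$. Now let $L\se0$ in Proposition~\ref{prop:shell}, with $h=L\sqrt{\omega(L)}$. Then $h$ runs through all small positive numbers and the error terms tend to zero. So (ii) shows that $V_\varphi$ has a left derivative at $r$, and (i) bounds its upper right derivative by $P(A_r,\varphi)$.

Conversely, use $\min\{1,(u-r)_+/h\}$ and $\min\{1,(u-r+h)_+/h\}$ in the definition of the perimeter. They show that $P(A_r,\varphi)$ is at most the lower right derivative, and at most the left derivative. Hence
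\[
P(A_r,\varphi)=(V_\varphi)'_+(r)\le(V_\varphi)'_-(r)<\infty .
\]
The assertions for a fixed $r$ follow by approximating continuous functions from above and below by Lipschitz functions. Finally, each $V_\varphi$ is locally Lipschitz on $(0,\infty)$ and tends to $\int_A\varphi\,dm$ as $r\se0$. This gives \eqref{eq:coarea} and, using countably many $\varphi$, the equality $S_r^+=S_r^-$ for almost every $r$.
\end{proof}

The surface measure in \eqref{eq:intro} can be larger than the perimeter measure. The next statement shows that it nevertheless lies between $S_r^+$ and $S_r^-$.

\begin{Proposition}\label{prop:hausdorff}
Let $A$ be a nonempty closed subset of an $n$-manifold with a Dini continuous Riemannian metric. Then $S_r^+\le\Ha^{n-1}|_{\bd A_r}\le S_r^-$ for every $r>0$.
\end{Proposition}

\begin{proof}
Localize as in the previous proof. By \eqref{eq:sumballs}, $\bd A_r$ is covered by at most $CL^{1-n}M(L)$ balls of radius $L$, and $M(L)$ stays bounded as $L\se0$. Thus $\Ha^{n-1}|_{\bd A_r}$ is locally finite, and the first inequality follows from \eqref{eq:finslerper}.

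For the second, fix a small $\tau>0$ and put $\delta:=\tau^5$. Every point has a coordinate neighbourhood $W$ in which $d$ and $m$ differ from their Euclidean counterparts by a factor of at most $e^\delta$. It suffices to prove
\begin{equation}\label{eq:HK}
\Ha^{n-1}(K)\le(1+C\tau)S_r^-(K)
\end{equation}
for compact $K\subset W\cap\bd A_r$, where $\Ha^{n-1}$ is now Euclidean and $C=C(n)$. The upper convex density of a set of finite $\Ha^{n-1}$-measure is at most $1$ almost everywhere \cite[2.10.18]{Fe69}. By Egorov's theorem we may therefore assume that
\begin{equation}\label{eq:density}
\Ha^{n-1}(K\cap E)\le(1+\tau)\kappa_{n-1}(\diam E/2)^{n-1}
\end{equation}
for all sets $E$ of sufficiently small diameter.

Let $\ell>0$ be small, $h:=\tau\ell$ and $\rho:=\tau^2\ell$. For $x\in K$ choose, in a Borel way, a point $y_x$ with $u(y_x)=r-\ell$ and $d(y_x,x)=\ell$. Let $\nu_x:=(x-y_x)/|x-y_x|$. Every $x'\in K$ satisfies $d(y_x,x')\ge\ell$, and hence $|x'-y_x|\ge e^{-2\delta}|x-y_x|$. Squaring gives
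\begin{equation}\label{eq:halfspace}
\langle x-x',\nu_x\rangle\le|x-x'|^2/\ell+3\delta\ell .
\end{equation}
Consider the cylinders
\[
T_x:=\{x-t\nu_x+z:\ 3\rho\le t\le h,\ z\perp\nu_x,\ |z|\le\rho\}.
\]
A point $p\in T_x$ satisfies $|p-y_x|\le|x-y_x|-2\rho$ and $|p-x|\le h+\rho$. Therefore $T_x\subset A_r\setminus A_{r-(1+2\tau)h}$.

If $T_x$ and $T_{x'}$ meet, then $x-x'=t\nu_x-t'\nu_{x'}+z'-z$ with admissible $t,t',z,z'$. Take the scalar product with $x-x'$ and use \eqref{eq:halfspace} twice. This gives
\[
|x-x'|^2\le2\tau|x-x'|^2+6\tau^2\rho^2+2\rho|x-x'|,
\]
so that $|x-x'|\le2\rho(1+C\tau)$. By \eqref{eq:density}, for each $p$ the set $\{x\in K:p\in T_x\}$ has measure at most $(1+C\tau)\kappa_{n-1}\rho^{n-1}$. Each $T_x$ has volume $\kappa_{n-1}\rho^{n-1}(h-3\rho)$. Fubini's theorem now shows, for small $\ell$, that
\[
(h-3\rho)\,\Ha^{n-1}(K)\le(1+C\tau)\int_{A_r\setminus A_{r-(1+2\tau)h}}\varphi\,dm
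\]
whenever $0\le\varphi\in C_c(X)$ equals $1$ near $K$. Divide by $h$, let $\ell\se0$ and take the infimum over $\varphi$ to obtain \eqref{eq:HK}.
\end{proof}

\section{Equivalence of the local contents}\label{sec:main}

We call $(S_r)_{r>0}$ a \emph{family of surface measures} of $A$ if $S_r^+\le S_r\le S_r^-$ for all $r$. The perimeter measures form such a family, and so do the Hausdorff measures on $\bd A_r$ in the situation of Proposition~\ref{prop:hausdorff}. For $q>0$ we extend \eqref{eq:intro} by
\[
\mu_r:=\frac{m|_{A_r}}{\kappa_qr^q},\qquad\sigma_r:=\frac{S_r}{q\kappa_qr^{q-1}} .
\]

\begin{Theorem}\label{thm:main}
Let $A$ be a nonempty closed subset of a Dini space $X$, let $(S_r)$ be any family of surface measures of $A$, and let $q>0$. For every Radon measure $\mu$ on $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu_r\vlim\mu$ as $r\se0$;
\item[(b)] $m(A)=0$ and $\sigma_r\vlim\mu$ as $r\se0$.
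\end{enumerate}
If $A$ is compact, the same equivalence holds for the convergence of the total masses $\mu_r(X)$ and $\sigma_r(X)$ to a given finite number.
\end{Theorem}

With Proposition~\ref{prop:shell} at hand, the proof is a Tauberian argument of the kind used in \cite{RW13}.

\begin{proof}
If $m(A)=0$, then Theorem~\ref{thm:surface} gives
\begin{equation}\label{eq:mean}
\mu_r(\varphi)=\int_0^1\sigma_{\lambda r}(\varphi)\,q\lambda^{q-1}d\lambda,\qquad\varphi\in C_c(X).
\end{equation}
Hence (b) implies (a).

Assume (a). Then $m(A_r\cap K)=O(r^q)$ for every compact $K$, and in particular $m(A)=0$. Fix a compactly supported Lipschitz function $\varphi:X\to[0,1]$ and a compact neighbourhood $Z_0$ of its support. For small $r$, replacing $A$ by $A\cap Z_0$ changes neither $V_\varphi(r)$ nor $S_r^\pm(\varphi)$. If this set is empty, there is nothing to prove. Otherwise Proposition~\ref{prop:shell} applies to it, and $M(r/2)\le Cr^{q-1}$ for small $r$.

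Take $L=r/2$ and $h=\tau r$ with a fixed $\tau\in(0,1/16]$. As $r\se0$, we have $\Delta\to2\tau$, $\Omega(L)\to0$ and $V_\varphi(r)/(\kappa_qr^q)\to\mu(\varphi)$. Since $P(A_r,\varphi)\le S_r(\varphi)\le(V_\varphi)'_-(r)$, the two parts of the proposition give
\begin{align}
\liminf_{r\se0}\sigma_r(\varphi)&\ge\frac{(1+\tau)^q-1}{q\tau}\,\mu(\varphi)-C\tau,\label{eq:liminf}\\
\limsup_{r\se0}\sigma_r(\varphi)&\le\frac{1-(1-\tau)^q}{q\tau}\,\mu(\varphi)+C\tau,\notag
\end{align}
with $C$ independent of $\tau$. Letting $\tau\se0$, we get $\sigma_r(\varphi)\to\mu(\varphi)$. This implies vague convergence.

For the last assertion, use the same argument with a single $\varphi$ which equals $1$ near $A$.
\end{proof}

{\bf Necessity of the Dini condition.}
For a modulus violating \eqref{eq:dini}, the implication from (a) to (b) fails even for conformally flat metrics, and for every dimension $s=n-q\in[0,n)$.

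\begin{Theorem}\label{thm:counter}
Let $n\ge2$ and let $\omega$ be a modulus with $\int_0^1\omega(t)\,dt/t=\infty$. There is a function $f:\R^n\to[1/2,2]$ with $|f(x)-f(y)|\le\omega(|x-y|)$ such that the metric $f^2|dx|^2$ has the following property. For each $q\in(0,n]$ there is a compact set $A$ for which $\mu_r$ converges to a nonzero finite measure, while $A_r$ has infinite perimeter, and so $\Ha^{n-1}(\bd A_r)=\infty$, for all $r=2^{-j}$, $j\ge1$. For $q=n$ one can take $A=\{0\}$.
\end{Theorem}

We will wrinkle a circle at a geometric sequence of scales, in the manner of the Nash--Kuiper corrugations, and glue together the signed distance functions of the resulting curves. A wrinkle of slope $a$ increases the length by a proportion of order $a^2$, and it changes the metric by an amount of the same order.

Call a smooth closed regular plane curve \emph{$R$-regular} if its curvature is at most $1/R$ in absolute value, and if points at distance at least $R$ along the curve have Euclidean distance at least $R/2$. An arc of length $t\le R$ of such a curve has a chord of length at least $t\cos(1/2)\ge0.87\,t$. So the curve is simple, and it is $R'$-regular for $R'\le R$.

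A point $x$ at distance less than $R/4$ from the curve has a unique nearest point on it. Indeed, two nearest points would be joined by an arc $\gamma$ of length less than $R$. On this arc $|\gamma-x|<R$, so $|\gamma-x|^2$ is strictly convex in the arc length, a contradiction. Consequently the signed distance $w$ to the curve, taken negative inside, is smooth on $\{|w|<R/4\}$, and there $|\nabla w|=1$ and $|\nabla^2w|\le2/R$.

\begin{Lemma}\label{lem:wrinkle}
There are absolute constants $K\ge16$ and $c\in(0,1/10)$ with the following property. Let $\Gamma$ be $R$-regular, let $J\subset\Gamma$ be an arc of length at least $R$, let $0\le a\le c$, and put $L:=R/K$. By moving the points of $J$ by at most $a^2L/4$ and fixing all others, one can obtain an $L$-regular curve in which the image of $J$ has length at least $(1+ca^2)\len(J)$.
\end{Lemma}

\begin{proof}
We may assume $a>0$. Fix $0\ne b\in C_c^\infty(0,1)$ with $|b|,|b'|,|b''|\le1/4$, and let $K:=1/\int_0^1b'^2\ge16$. Parametrize $\Gamma$ by arc length as $\gamma$, with unit normal $\nu$. Fill at least half of $J$ with non-overlapping parameter intervals $[t_i,t_i+aL]$. On these, replace $\gamma$ by
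\[
\tilde\gamma(t):=\gamma(t)+a^2L\,b\Bigl(\frac{t-t_i}{aL}\Bigr)\nu(t_i).
\]
Then $|\tilde\gamma'-\gamma'|\le a/4$ and $|\tilde\gamma''|\le1/(2L)$, so the new curvature is at most $1/L$. Two points at distance at least $L$ along $\tilde\gamma$ come from points at distance at least $0.9L$ along $\gamma$. Their Euclidean distance was at least $0.7L$, and so is still at least $L/2$.

On $[t_i,t_i+aL]$ we have $|\langle\gamma',\nu(t_i)\rangle|\le a/K$. Hence $|\tilde\gamma'|^2\ge1+a^2(b'^2-1/(2K))$, and the mean of $|\tilde\gamma'|$ over this interval is at least $1+a^2/(4K)-a^4$. The claim follows if $c$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
All constants in this proof are absolute. Replacing $\omega$ by $c'\min\{\omega,1\}$ with a small $c'>0$, we may assume that $\sup\omega$ is as small as needed, and it suffices to construct $f$ with modulus $C\omega$. We first work in the plane, with a fixed radius $r=2^{-j}$.

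\emph{The curves.} Let $\Gamma_0$ be the circle of radius $r$ about $0$. Put $L_k:=K^{-k}r/100$, and let $J_0\subset\Gamma_0$ be the arc of length $L_0$ centred at $(0,r)$. For $k\ge1$ define $a_k\ge0$ by
\[
a_k^2:=\begin{cases}\omega(L_k^2)&\text{if }\omega(L_k^2)\ge L_k,\\0&\text{otherwise.}\end{cases}
\]
Since $\sum_k\omega(L_k^2)=\infty$ and $\sum_kL_k<\infty$, we have $\sum_ka_k^2=\infty$. Repeated use of Lemma~\ref{lem:wrinkle}, with $a=a_k$ in the $k$th step, produces $L_k$-regular curves $\Gamma_k$ with arcs $J_k$ such that $\len(J_k)\to\infty$. All $J_k$ stay within $r/50$ of $(0,r)$.

Let $w_k$ be the signed distance to $\Gamma_k$ and $\psi_k:=w_k-w_{k-1}$. The unsigned distances differ by at most $a_k^2L_k/4$. A point farther than this from $\Gamma_{k-1}$ is not crossed by the linear homotopy between the curves, so it lies on the same side of both. Thus $|\psi_k|\le a_k^2L_k$ everywhere, and
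\begin{equation}\label{eq:nested}
\{|w_k|<L_k/4\}\subset\{|w_{k-1}|<L_{k-1}/16\}.
\end{equation}
On the left hand set, $|\nabla^2\psi_k|\le4/L_k$, and $\psi_k$ vanishes outside the disc $D_j$ of radius $r/10$ about $(0,r)$. Taylor's formula on segments of length $a_kL_k$ gives $|\nabla\psi_k|\le Ca_k$ on $\{|w_k|\le L_k/8\}$.

\emph{Gluing.} Fix $\chi\in C_c^\infty(-\frac18,\frac18)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac1{16},\frac1{16}]$. Define
\[
U_0(x):=|x|,\qquad U_k:=U_{k-1}+\chi(w_k/L_k)\,\psi_k .
\]
By \eqref{eq:nested} and induction, $U_k=r+w_k$ on $\{|w_k|\le L_k/16\}$. On $\{|w_k|\le L_k/8\}$ we have
\[
\nabla U_k=\bigl[(1-\chi)\nabla w_{k-1}+\chi\nabla w_k\bigr]+\chi'\,\frac{\psi_k}{L_k}\nabla w_k,\qquad|\nabla^2U_k|\le\frac C{L_k}.
\]
The bracket is a convex combination of unit vectors, with squared norm $1-\chi(1-\chi)|\nabla\psi_k|^2$. Hence $|\nabla U_k|=1+O(a_k^2)$ on this set.

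It follows that $f_k:=|\nabla U_k|-|\nabla U_{k-1}|$ is bounded by $Ca_k^2$, is $C/L_k$-Lipschitz, and vanishes outside $D_j\cap\{L_k/16<|w_k|<L_k/8\}$. These layers are pairwise disjoint by \eqref{eq:nested}. Moreover,
\[
\min\{a_k^2,\,t/L_k\}\le\omega(t)\qquad\text{for all }t>0 .
\]
This is clear if $t\ge L_k^2$ or $a_k=0$. In the remaining case, concavity gives $\omega(t)\ge t\,\omega(L_k^2)/L_k^2\ge t/L_k$. So each $f_k$ has modulus $C\omega$.

\emph{The metric.} The discs $D_j$, $j\ge1$, are pairwise disjoint and lie in the open upper half of the unit disc. Let $U^{(k)}$ be the function $|x|$ plus the first $k$ corrections in each of $D_1,\dots,D_k$. For $x=(x_1,x')\in\R\times\R^{n-1}$ put
\[
u^{(k)}(x):=U^{(k)}(x_1,|x'|),\qquad f^{(k)}:=|\nabla u^{(k)}|,\qquad f^{(k)}(0):=1 .
\]
The function $u^{(k)}$ is smooth off $0$ and equals $|x|$ near the $x_1$-axis and outside the unit ball, and $1/2\le f^{(k)}\le2$. So every descending gradient line of $u^{(k)}$ reaches $0$. It follows that $u^{(k)}$ is the distance from $0$ in the metric $(f^{(k)})^2|dx|^2$.

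As $k\to\infty$, the functions $U^{(k)}$, $u^{(k)}$ and $f^{(k)}$ converge uniformly to limits $U$, $u$ and $f$. Hence $u$ is the distance from $0$ in the metric $f^2|dx|^2$. At each point, at most one of the corrections $f_k$ from all the discs is nonzero. So $f$ has modulus $C\omega$.

\emph{The contents.} Let $A=\{0\}$ and $q=n$. Since $f$ is continuous and $f(0)=1$, the measures $\mu_r$ converge to the unit mass at $0$.

Now fix $r=2^{-j}$ again and let $E:=\{U<r\}\subset\R^2$. In the tube $\{|w_k|\le L_k/16\}$ we have
\[
|U-r-w_k|\le\sum_{i>k}a_i^2L_i=o(L_k).
\]
Within this tube, $E$ therefore differs from $\{w_k<0\}$ by a set of area $o(L_k)\len(\Gamma_k)$. The field $\xi_k:=\chi(2w_k/L_k)\nabla w_k$ is supported in the tube, with $|\xi_k|\le1$ and $|\dv\xi_k|\le C/L_k$. By the divergence theorem,
\[
\int_E\dv\xi_k\,dx=(1+o(1))\len(\Gamma_k)\to\infty .
\]
Thus $E$ has infinite perimeter. Outside $D_j$ it agrees with a round disc, so its perimeter is infinite in every neighbourhood of $\overline{D_j}$. In cylindrical coordinates over such a neighbourhood, $A_r$ is $E\times S^{n-2}$. Hence $A_r$ has infinite perimeter.

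For $0<q<n$, add to $\{0\}$ a nonlattice self-similar set of dimension $n-q$ satisfying the open set condition, placed far from the unit ball. There the metric is Euclidean, and this set has a nonzero finite local Minkowski content \cite{W08}. The origin contributes $O(r^{n-q})$ to $\mu_r$, and the perimeters at the radii $2^{-j}$ remain infinite.
\end{proof}

By lower semicontinuity, the perimeter of $A_r$ in this example tends to infinity as $r\to2^{-j}$. So discarding a null set of radii does not restore the convergence of $\sigma_r$. Combining Example~\ref{ex:finsler}, Proposition~\ref{prop:hausdorff} and the two theorems, we obtain the announced characterization.

\begin{Corollary}\label{cor:sharp}
Let $n\ge2$, $s\in[0,n)$ and let $\omega$ be a modulus. Theorem~\ref{thm:winter}, with Riemannian volume and Hausdorff measure, holds on every $n$-manifold whose metric coefficients locally have modulus of continuity $O(\omega)$ if and only if $\omega$ is a Dini modulus.
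\end{Corollary}

\section{Averaged contents and continuous metrics}\label{sec:average}

On an $n$-manifold with a merely continuous Riemannian metric we define $\sigma_r$ using $S_r:=\Ha^{n-1}|_{\bd A_r}$. Since $|\nabla u|=1$ almost everywhere outside $A$, the coarea formula shows that $S_r$ is locally finite for almost every $r$, and that \eqref{eq:mean} holds if $m(A)=0$. Theorem~\ref{thm:main} then survives with convergence in the mean.

\begin{Proposition}\label{prop:continuous}
Let $A$ be a nonempty closed null set in a manifold with a continuous Riemannian metric, let $q>0$, and let $\mu$ be a Radon measure. Then $\mu_r\vlim\mu$ if and only if
\[
\lim_{r\se0}\int_0^1|\sigma_{\lambda r}(\varphi)-\mu(\varphi)|\,\lambda^{q-1}d\lambda=0\qquad\text{for all }\varphi\in C_c(X).
\]
\end{Proposition}

\begin{proof}
Sufficiency follows from \eqref{eq:mean}. Assume that $\mu_r\vlim\mu$, and let $\varphi:X\to[0,1]$ be Lipschitz with compact support. The proof of \eqref{eq:liminf} uses only Proposition~\ref{prop:shell}(i), which needs no Dini condition, and the inequality $P(A_r,\varphi)\le S_r(\varphi)$, which holds for almost every $r$ by \eqref{eq:finslerper}. So the negative part of $\sigma_t(\varphi)-\mu(\varphi)$ tends to zero as $t\se0$ outside a null set. By \eqref{eq:mean}, the integral of $\sigma_{\lambda r}(\varphi)-\mu(\varphi)$ against $\lambda^{q-1}d\lambda$ tends to zero. Hence so does the integral of its absolute value. General $\varphi$ are handled by approximation, again using \eqref{eq:mean}.
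\end{proof}

The \emph{average local contents} are the vague limits, as $t\se0$, of
\[
\widetilde\mu_t:=\frac1{|\log t|}\int_t^1\mu_r\,\frac{dr}r,\qquad
\widetilde\sigma_t:=\frac1{|\log t|}\int_t^1\sigma_r\,\frac{dr}r .
\]
Their equivalence in $\R^n$ is proved in \cite[Theorem~5.3]{W19} for sets of locally finite upper Minkowski content. This hypothesis is not needed.

\begin{Theorem}\label{thm:average}
Let $X$ be a Dini space or a manifold with a continuous Riemannian metric. Let $A\subset X$ be nonempty and closed with $m(A)=0$, let $q>0$, and let $\mu$ be a Radon measure. Then $\widetilde\mu_t\vlim\mu$ if and only if $\widetilde\sigma_t\vlim\mu$.
\end{Theorem}

\begin{proof}
Fix $0\le\varphi\in C_c(X)$ and put $x(T):=\mu_{e^{-T}}(\varphi)$ and $y(T):=\sigma_{e^{-T}}(\varphi)$. By \eqref{eq:mean}, $x(T)=\int_0^\infty qe^{-q\tau}y(T+\tau)\,d\tau$. Hence $x'=q(x-y)$ almost everywhere, and, as in \cite[Lemma~4.6]{RW10},
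\[
\int_0^Tx-\int_0^Ty=\frac{x(T)-x(0)}q .
\]
It remains to show that either convergence forces $x(T)=o(T)$.

If $T^{-1}\int_0^Tx$ has a finite limit, then $\int_{T-1}^Tx=o(T)$. Since $V_\varphi$ is monotone, $x(T)\le e^q\int_{T-1}^Tx=o(T)$. If $T^{-1}\int_0^Ty$ has a finite limit, then $\int_T^{T+1}y=o(T)$, and so
\[
x(T)\le q\sum_{k\ge0}e^{-qk}\int_{T+k}^{T+k+1}y=o(T).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:appl}

\paragraph{\bf Tubes and spheres in rough metrics.}
Let $A$ be a closed embedded $C^1$ submanifold of dimension $k<n$ in an $n$-manifold with a Dini continuous Riemannian metric. This covers H\"older metrics, and hence metrics of class $W^{1,p}$ with $p>n$. Near each point of $A$, the pair $(X,A)$ is bi-Lipschitz equivalent to a piece of $(\R^n,\R^k)$, with constant arbitrarily close to $1$. Therefore $\mu_r\vlim\Ha^k|_A$ for $q=n-k$, and Theorem~\ref{thm:main} yields
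\[
\frac{\Ha^{n-1}|_{\bd A_r}}{(n-k)\kappa_{n-k}r^{n-k-1}}\vlim\Ha^k|_A\qquad\text{as }r\se0 .
\]
In particular, small distance spheres have area $(1+o(1))n\kappa_nr^{n-1}$. By Theorem~\ref{thm:counter}, for $n\ge2$ this statement alone already characterizes the Dini moduli.

\medskip
\paragraph{\bf Anisotropic and inhomogeneous media.}
For $x\in\R^n$ let $K(x)$ be a convex body which lies between two fixed balls centred at $0$. Assume that $x\mapsto K(x)$ is Dini continuous in the Hausdorff metric. No smoothness, strict convexity or symmetry of $K(x)$ is required. Let $A_r$ be the set of points reached from a closed null set $A$ in time less than $r$ along curves with $\dot\gamma\in K(\gamma)$. By Theorem~\ref{thm:surface}, every $A_r$ has locally finite perimeter. By Theorem~\ref{thm:main}, the two families
\[
r^{-q}\lambda_n|_{A_r}\qquad\text{and}\qquad q^{-1}r^{1-q}\,h_{K(x)}(\nu_{A_r}(x))\,\Ha^{n-1}|_{\bd^*A_r}
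\]
converge vaguely under the same circumstances, and to the same limit. Here $h_K$ is the support function of $K$. For constant $K$ this gives the equivalence of the local versions of the contents in \cite{Fr25}.

\medskip
\paragraph{\bf Spaces with the measure contraction property.}
By Example~\ref{ex:mcp}, Theorems~\ref{thm:surface}, \ref{thm:main} and \ref{thm:average} hold in every $\MCP(K,N)$ space, without a non-branching assumption. Examples are finite-dimensional Alexandrov spaces \cite{Oh07}, the Heisenberg groups \cite{Ju09} and all sub-Riemannian Carnot groups of step two \cite{BR20}.

\begin{Remark}
Some sub-Riemannian structures of higher step, such as the Engel group, do not have the measure contraction property \cite{BoR25}. Our results do not decide whether the conclusion of Theorem~\ref{thm:main} holds for them.
\end{Remark}

\end{document}
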